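\documentclass[a4paper,10pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exams}[subsubsection]{Examples}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cmd}{cmd}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\AQdim}{AQ-dim}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}

\title[Finite Tate resolutions and Quillen's conjecture]{Finite Tate resolutions and Quillen's conjecture for Cohen--Macaulay Koszul algebras}
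\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quillen conjectured that if the Andr\'e--Quillen homology of a finite type homomorphism of noetherian rings vanishes in all large degrees, then it vanishes above degree two.
We prove this for homomorphisms $R\to S$ of graded algebras over a field of characteristic zero such that $R$ is Cohen--Macaulay and at least one of $R$ and $S$ is Koszul.
Without the Cohen--Macaulay assumption we show that the homology vanishes above degree $2c+2$, where $c$ is the difference of the Cohen--Macaulay defects of $R$ and $S$, and that the conclusion of the conjecture is equivalent to $c=0$.

In positive characteristic we prove the same bound for the degrees of the variables in any finite acyclic closure of a homogeneous ideal, with no Koszul assumption.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

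\section{Introduction}

Let $\varphi\colon R\to S$ be a finite type homomorphism of commutative noetherian rings.
Its Andr\'e--Quillen dimension $\AQdim\varphi$ is the supremum of the integers $n$ for which the homology functor $D_n(S|R;-)$ is nonzero, that is, the flat dimension of the cotangent complex.
Quillen conjectured in \cite[(5.6)]{Quillen} that this number is either infinite or at most $2$.
For homomorphisms of finite flat dimension he predicted the stronger bound $1$, which was proved by Avramov and Halperin \cite{AH} in characteristic zero and by Avramov \cite{Avramov} in general, and later strengthened by Briggs and Iyengar \cite{BI}.
In infinite flat dimension the conjecture has been proved for homomorphisms of finite complete intersection dimension \cite{Soto} and for algebra retracts \cite{AI}.

Each of these results puts a condition on the homomorphism.
In this paper we put conditions on the rings instead.
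We show that over a field of characteristic zero the conjecture holds for \emph{every} homogeneous homomorphism out of a Cohen--Macaulay Koszul algebra, and for every homogeneous homomorphism from a graded Cohen--Macaulay algebra to a Koszul algebra (Corollary~\ref{cor:quillen}).
Thus the source may be any artinian Koszul algebra, any Veronese or Segre ring, or the Pl\"ucker ring of a Grassmannian, and the target is then arbitrary.

This is a special case of a statement with no Cohen--Macaulay hypothesis.
Write $\cmd R=\dim R-\depth R$.
If $R$ or $S$ is Koszul and $\AQdim\varphi$ is finite, we prove that $c=\cmd R-\cmd S$ is a non-negative even integer, that
$$\AQdim\varphi\le 2c+2,$$
and that $\AQdim\varphi\le 2$ exactly when $c=0$ (Theorem~\ref{thm:main}).
The vanishing of $c$ for homogeneous surjections of Andr\'e--Quillen dimension at most $2$ is due to Avramov, Henriques and \c{S}ega \cite[\S 4]{AHS}, so our theorem includes a converse to theirs.

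The proof studies the acyclic closure $R\langle X\rangle$ of a surjection $R\to S$, assuming that the set of variables $X$ is finite.
Under a nilpotence condition, which we call tameness, every truncation $R\langle X_{\le 2j}\rangle$ has bounded homology.
Its top nonzero homology can then be located by computing depth at an associated prime, as in the amplitude inequalities of \cite{FI} and \cite{Jorgensen}.
We compare the answer with the order of the pole of its Hilbert series, a method that goes back to Peskine and Szpiro \cite{PS}, and obtain the bound (Theorem~\ref{thm:tate}).
In positive characteristic tameness is automatic, so over a graded Cohen--Macaulay ring a finite acyclic closure has no variables above degree two (Corollary~\ref{cor:charp}).
In characteristic zero we deduce tameness from the Koszul hypothesis, using the mapping theorem of F\'elix and Halperin \cite{FH}.

We do not settle Quillen's conjecture in general.
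Our argument needs a grading, and even for Koszul algebras it gives only the bound above when $c\ge 2$ (Remark~\ref{rem:limits}).

\section{Finite Tate resolutions}

\subsection{Preliminaries}

We fix a field $k$.
A \emph{graded algebra} is a finitely generated commutative $k$-algebra $R=\bigoplus_{j\ge 0}R_j$ with $R_0=k$; we write $\fm$ for its homogeneous maximal ideal.
We refer to this grading as \emph{weight}, and homomorphisms are required to preserve it.
A homogeneous element $x$ of a complex has a homological degree $|x|$ and a weight $\wt(x)$, and only the degree enters the sign rule.
For a complex $M$ we put $\sup M=\sup\{n\mid H_n(M)\neq 0\}$, and we call $M$ \emph{bounded} if $H_n(M)=0$ for $|n|\gg 0$.

\subsubsection{}\label{closure}
Let $I\subset\fm$ be a homogeneous ideal and $S=R/I$.
The \emph{acyclic closure} $R\langle X\rangle\to S$ is the resolution obtained by adjoining exterior variables in odd degrees and divided power variables in even degrees, as follows \cite[\S 6.3]{IFR}.
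The boundaries of the variables in $X_1$ are minimal homogeneous generators of $I$.
For $n\ge 1$, the boundaries of the variables in $X_{n+1}$ represent minimal homogeneous generators of $H_n(R\langle X_{\le n}\rangle)$.
Each $X_n$ is finite and every variable has positive weight.

For $n\ge 1$ the algebra $R\langle X_{\le n}\rangle$ has $H_0=S$ and $H_i=0$ for $0<i<n$.
If it has no homology in positive degrees, then $X=X_{\le n}$.
We set
$$\ell(I)=\sup\{n\mid X_n\neq\varnothing\},$$
with $\ell(0)=0$.
The ideals with $\ell(I)\le 2$ are the quasi-complete intersection ideals of \cite{BMR,AHS}.

\subsubsection{}\label{depth}
Let $M$ be a bounded complex of $R$-modules with finitely generated homology, and let $\fp$ be a prime with $H(M)_\fp\neq 0$.
If $K$ is the Koszul complex on $r$ generators of $\fp R_\fp$, then
$$\depth M_\fp=r-\sup(K\otimes_R M).$$
This is finite and agrees with the usual depth when $M$ is a module \cite{FI}.
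For $s=\sup M$, the complex $K\otimes_R M$ has no homology above degree $r+s$, and its homology in that degree is the socle of $H_s(M)_\fp$.
Hence $\depth M_\fp\ge -s$, with equality when $\fp$ is associated to $H_s(M)$.
In other words,
\begin{equation}\label{eq:sup}
\sup M=-\min_{\fp}\ \depth M_\fp ,
\end{equation}
where $\fp$ runs through the support of $H(M)$.

\subsection{Tame acyclic closures}

\begin{defn}
An acyclic closure $R\langle X\rangle$ is \emph{tame} if for every variable $y$ of odd degree the image of $\partial y$ in $k\otimes_R R\langle X\rangle$ is nilpotent.
\end{defn}

\begin{exams}\label{ex:tame}
(i) If $R\langle X\rangle$ is a minimal complex, that is, $\partial X\subset\fm R\langle X\rangle$, then it is tame.

(ii) If $k$ has characteristic $p>0$, then every acyclic closure is tame.
For $|y|=1$ we have $\partial y\in\fm$.
For $|y|\ge 3$ the element $\partial y$ has divided powers, so $(\partial y)^p=p!\,(\partial y)^{(p)}=0$.
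\end{exams}

The goal of this section is the following theorem.

\begin{thm}\label{thm:tate}
Let $R$ be a graded algebra, $I\subset\fm$ a homogeneous ideal, and $S=R/I$.
Assume that the acyclic closure of $R\to S$ is tame and has finitely many variables.
Put $c=\cmd R-\cmd S$.
\begin{enumerate}
\item[(i)] The integer $c$ is even and non-negative, and $\ell(I)\le 2c+2$.
\item[(ii)] One has $\ell(I)\le 2$ if and only if $c=0$.
\item[(iii)] If $R$ is equidimensional, then $c\le\cmd R_\fp$ for every minimal prime $\fp$ of $I$.
\end{enumerate}
\end{thm}

Together with Example~\ref{ex:tame}(ii), this gives:

\begin{cor}\label{cor:charp}
Let $R$ be a graded algebra over a field of positive characteristic with $\cmd R\le 1$.
A homogeneous ideal whose acyclic closure has finitely many variables is a quasi-complete intersection.
\end{cor}

\subsection{Boundedness and depth of the truncations}

We keep the hypotheses of Theorem~\ref{thm:tate}.
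List the variables as $x_1,\dots,x_N$ in order of non-decreasing degree and put $A_i=R\langle x_1,\dots,x_i\rangle$, so that $A_0=R$ and $A_N\simeq S$.

Write $x=x_{i+1}$.
If $|x|$ is odd, then $A_{i+1}$ is the cone of multiplication by the cycle $\partial x$,
\begin{equation}\label{eq:odd}
\Sigma^{|x|-1}A_i\longrightarrow A_i .
\end{equation}
If $|x|$ is even, the $A_i$-linear map $x^{(n)}\mapsto x^{(n-1)}$ gives an exact sequence of complexes
\begin{equation}\label{eq:even}
0\longrightarrow A_i\longrightarrow A_{i+1}\longrightarrow\Sigma^{|x|}A_{i+1}\longrightarrow 0 .
\end{equation}

\begin{lem}\label{lem:bounded}
All the complexes $A_i$ are bounded.
\end{lem}

\begin{proof}
We use descending induction, starting from $A_N\simeq S$.
Suppose that $A_{i+1}$ is bounded and let $x=x_{i+1}$.
If $|x|$ is even, then $A_i$ is bounded by \eqref{eq:even}.
If $|x|=1$, then $A_i$ is a Koszul complex.

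Assume that $|x|\ge 3$ is odd.
Let $K$ be the Koszul complex on a finite set of homogeneous generators of $\fm$.
Its homology is finite-dimensional, so for large $w$ it is quasi-isomorphic to its quotient $\overline K$ by the subcomplex of elements of weight at least $w$.
As $A_i$ is a non-negative complex of free $R$-modules, $K\otimes_R A_i\to\overline K\otimes_R A_i$ is a quasi-isomorphism of dg $A_i$-modules.
By tameness a power of $\partial x$ lies in $\fm A_i$, and $\fm^w\overline K=0$.
Therefore $\partial x$ acts nilpotently on $H(K\otimes_R A_i)$.

On the other hand, $K\otimes_R A_{i+1}$ is bounded, so by \eqref{eq:odd} the map
$$\partial x\colon H_n(K\otimes_R A_i)\longrightarrow H_{n+|x|-1}(K\otimes_R A_i)$$
is injective for all $n\gg 0$.
It follows that $K\otimes_R A_i$ is bounded.

Finally, let $M$ be a complex whose homology modules are graded and finitely generated, and let $a\in\fm$ be homogeneous.
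Then $H_n(M)/aH_n(M)$ embeds in the $n$-th homology of the cone of $a\colon M\to M$.
Applying this and Nakayama's lemma to the generators of $\fm$ in turn, we find that $H_n(A_i)\neq 0$ implies $H_n(K\otimes_R A_i)\neq 0$.
So $A_i$ is bounded.
\end{proof}

\begin{lem}\label{lem:depth}
Let $\fp\supset I$ be a prime and $x=x_{i+1}$.
Then
$$\depth (A_{i+1})_\fp-\depth (A_i)_\fp=
\begin{cases}
-|x| & \text{if $|x|$ is odd},\\
|x|-1 & \text{if $|x|$ is even}.
\end{cases}$$
\end{lem}

\begin{proof}
Let $K$ be a Koszul complex on generators of $\fp R_\fp$, and put $B=K\otimes_R A_i$ and $B'=K\otimes_R A_{i+1}$.
Both complexes have nonzero $H_0$, and both are bounded by Lemma~\ref{lem:bounded}.

Suppose $|x|$ is odd and let $t=\sup B$.
Multiplication by $\partial x$ kills $H_t(B)$.
This holds for degree reasons if $|x|>1$, and because $\partial x\in\fp$ if $|x|=1$.
So \eqref{eq:odd} gives $H_{t+|x|}(B')\cong H_t(B)$ and $H_n(B')=0$ for $n>t+|x|$.
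Thus $\sup B'=\sup B+|x|$.

Suppose $|x|$ is even and let $t=\sup B'$.
For $n>t$, the sequence \eqref{eq:even} gives $H_n(B)\cong H_{n+1-|x|}(B')$.
Since $t+|x|-1>t$, we get $\sup B=\sup B'+|x|-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tate}}

For $j\ge 0$ put $T_j=R\langle X_{\le 2j}\rangle$, so that $T_0=R$, and define
$$e_j=\sum_{|x|>2j}(-1)^{|x|},\qquad
a_j=\sum_{\substack{|x|>2j\\ |x|\text{ even}}}(|x|-1)-\sum_{\substack{|x|>2j\\ |x|\text{ odd}}}|x| .$$
A variable of degree $2i-1$ or $2i$, with $i>j$, contributes $(-1)^{|x|}(2i-1)$ to $a_j$.
Summation by parts gives
\begin{equation}\label{eq:parts}
a_j=\sum_{i>j}(2i-1)(e_{i-1}-e_i)=(2j+1)\,e_j+2\sum_{i>j}e_i .
\end{equation}

\subsubsection{Depth}
By Lemma~\ref{lem:depth}, for every prime $\fp\supset I$ and every $j\ge 0$ we have
\begin{equation}\label{eq:depthT}
\depth S_\fp=\depth (T_j)_\fp+a_j .
\end{equation}
In particular $\depth S=\depth R+a_0$.
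For $j\ge 1$ the homology of $T_j$ is a module over $H_0(T_j)=S$, so its support is $V(I)$.
The minimum of $\depth S_\fp$ on $V(I)$ is zero, and \eqref{eq:sup} yields
\begin{equation}\label{eq:supT}
\sup T_j=a_j\qquad(j\ge 1).
\end{equation}

\subsubsection{Dimension}
Each weight component of $T_j$ is a finite-dimensional complex.
Let $\chi_j(t)$ be the generating series of their Euler characteristics.
The Hilbert series of $S$ is the corresponding series for $R\langle X\rangle$, so it equals
$$\chi_j(t)\prod_{|x|>2j}\bigl(1-t^{\wt(x)}\bigr)^{-(-1)^{|x|}} .$$
Hence $\chi_j$ is a rational function whose order of pole at $t=1$ is exactly $\dim S-e_j$, a zero being counted as a pole of negative order.
For $j=0$ this says that $\dim S=\dim R+e_0$.
For $j\ge 1$, Lemma~\ref{lem:bounded} shows that $\chi_j$ is a finite alternating sum of Hilbert series of finitely generated $S$-modules.
Its order of pole is then at most $\dim S$, and so
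\begin{equation}\label{eq:pos}
e_j\ge 0\qquad(j\ge 1).
\end{equation}

\subsubsection{Comparison}
The two computations for $j=0$, together with \eqref{eq:parts}, give
\begin{equation}\label{eq:c}
c=a_0-e_0=2\sum_{i\ge 1}e_i .
\end{equation}
By \eqref{eq:pos}, $c$ is even and non-negative.
If $\ell(I)\le 2$, then $e_i=0$ for $i\ge 1$, so $c=0$ and the bound in (i) holds.

Suppose that $\ell(I)\ge 3$, and let $L=\lceil \ell(I)/2\rceil$.
For $1\le j\le L-1$ there are variables of degree greater than $2j$.
By \ref{closure} the complex $T_j$ then has nonzero homology in some degree at least $2j$, and \eqref{eq:supT} gives $a_j\ge 2j$.

We claim that $c\ge L-1$.
If $e_1,\dots,e_{L-1}$ are all positive, this follows from \eqref{eq:c}.
Otherwise let $j$ be the largest index in $[1,L-1]$ with $e_j=0$, and put $\sigma=\sum_{i>j}e_i$.
The choice of $j$ gives $\sigma\ge L-1-j$, while \eqref{eq:parts} gives $2\sigma=a_j\ge 2j$.
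Therefore $c\ge 2\sigma\ge (L-1-j)+j$, as claimed.
We conclude that $\ell(I)\le 2L\le 2c+2$, which completes the proof of (i) and (ii).

For (iii), let $\fp$ be a minimal prime of $I$.
Then $\depth R_\fp=-a_0$ by \eqref{eq:depthT}.
If $R$ is equidimensional, then $\dim R_\fp=\dim R-\dim R/\fp\ge\dim R-\dim S=-e_0$.
Hence $\cmd R_\fp\ge a_0-e_0=c$.
\qed

\section{Koszul algebras}

From now on $k$ has characteristic zero.
Divided power algebras are then polynomial algebras, and we write $R[X]$ for $R\langle X\rangle$.
Recall that a graded algebra is \emph{Koszul} if $\Tor_n^R(k,k)$ is concentrated in weight $n$ for all $n$.

\subsection{Cotangent complexes and minimal models}

\subsubsection{}\label{cotangent}
Let $R[X]$ be the acyclic closure of $R\to S=R/I$.
For $x\in X_{n+1}$ with $n\ge 1$, write $\partial x=\sum_{y\in X_n}r_y\,y+b$ with $r_y\in R$ and $b\in R[X_{<n}]$.
Then $\sum r_y\,\partial y=-\partial b$, and the minimal choices made in \ref{closure} force all $r_y$ to lie in $\fm$.
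In other words, the differential of $k\otimes_R R[X]$ has no linear part.

By \cite[\S 9]{Quillen}, the cotangent complex of $R\to S$ is the complex of free $S$-modules $S\otimes_{R[X]}\Omega_{R[X]/R}$ with basis $X$.
We have just seen that this complex is minimal.
So for $I\neq 0$ we have $\AQdim(R\to S)=\ell(I)$.

\subsubsection{}\label{models}
Every graded algebra $S$ has a \emph{minimal model} \cite[\S 7.2]{IFR}.
This is a surjective quasi-isomorphism $k[W]\to S$, where $k[W]$ is the free graded-commutative algebra on a vector space $W=\bigoplus_{n\ge 0}W_n$, each $W_n$ is finite-dimensional and graded by positive weights, and $\partial W\subset (W)^2$.
A cycle of positive degree in $k[W]$ is a boundary.
Hence:
\begin{equation}\label{eq:cycles}
\text{every cycle of positive degree in $k[W]$ lies in $(W)^2$.}
\end{equation}
In particular $\partial$ is injective on $W_{\ge 1}$, and induction on the degree shows that $\wt(w)\ge|w|+1$ for all nonzero homogeneous $w\in W$.
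So a monomial of length $m$ and degree $n$ has weight at least $n+m$.

The dimension of the weight $j$ part of $W_n$ is the number of variables of degree $n+1$ and weight $j$ in the acyclic closure of $S\to k$, and that closure is the minimal resolution of $k$; see \cite[Theorems~6.3.5 and 7.2.6]{IFR}, and \cite{AP} for the graded setting.
Thus if $S$ is Koszul, then $\wt(w)=|w|+1$ for all $w$.
Comparing weights, we see that in this case $\partial w$ is a sum of monomials of length exactly two.

We will need the following consequence of the mapping theorem of F\'elix and Halperin \cite{FH}; see \cite[\S 29, Theorem~29.5]{FHT}.
That theorem says that the category of a minimal Sullivan algebra does not increase under surjections.
Category is finite when the cohomology is finite-dimensional, and it bounds the cup length.

\begin{thm}\label{thm:mapping}
Let $E\to F$ be a surjection of simply connected minimal Sullivan algebras of finite type over $k$.
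If $H(E)$ is finite-dimensional, then every class of positive degree in $H(F)$ is nilpotent.
\end{thm}

\subsection{Homomorphisms of finite Andr\'e--Quillen dimension}

We can now state our main result.

\begin{thm}\label{thm:main}
Let $\varphi\colon R\to S$ be a homomorphism of graded algebras over a field of characteristic zero.
Assume that $R$ or $S$ is Koszul and that $\AQdim\varphi<\infty$.
Then $c=\cmd R-\cmd S$ is even and non-negative, and
$$\AQdim\varphi\le 2c+2 .$$
Moreover, $\AQdim\varphi\le 2$ if and only if $c=0$.
If $\varphi$ is surjective and $R$ is equidimensional, then $c\le\cmd R_\fp$ for every minimal prime $\fp$ of $\ker\varphi$.
\end{thm}

Since $c$ is even, it vanishes as soon as it is at most $1$.
This gives:

\begin{cor}\label{cor:quillen}
Let $\varphi\colon R\to S$ be a homomorphism of graded algebras over a field of characteristic zero, with $R$ or $S$ Koszul.
Suppose that one of the following holds:
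\begin{enumerate}
\item[(i)] $R$ is Cohen--Macaulay, or more generally $\cmd R\le\cmd S+1$;
\item[(ii)] $\varphi$ is surjective, $R$ is equidimensional, and $\cmd R_\fp\le 1$ for some minimal prime $\fp$ of $\ker\varphi$.
\end{enumerate}
If $D_n(S|R;-)=0$ for all $n\gg 0$, then $D_n(S|R;-)=0$ for all $n\ge 3$.
\end{cor}

The number $3$ cannot be lowered, as the homomorphism $k[x]/(x^2)\to k$ shows.

\begin{rem}\label{rem:limits}
We do not know whether $c$ can be positive in Theorem~\ref{thm:main}.
The first case we cannot exclude is $c=2$.
There \eqref{eq:parts} and \eqref{eq:c}, together with the inequalities $a_j\ge 2j$, leave only two possibilities for $(e_1,e_2,e_3,\dots)$, namely $(1,0,0,\dots)$ and $(0,1,0,\dots)$.
The Andr\'e--Quillen dimension would be $4$ and $6$ respectively.
\end{rem}

\subsection{Subalgebras of a minimal model}

To apply Theorem~\ref{thm:tate} we have to verify tameness.
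The main step is the next proposition, which holds for every graded algebra.

\begin{prop}\label{prop:odd}
Let $k[W]$ be the minimal model of a graded algebra $S$.
Let $V\subset W$ be a bigraded subspace of finite codimension such that $W_0\subset V$ and $\partial V\subset k[V]$.
Then $W/V$ is concentrated in odd degrees.
\end{prop}

\begin{proof}
Choose a homogeneous basis of $V$.
Extend it to a homogeneous basis of $W$, listing the new elements in order of non-decreasing degree.
Suppose that some new element has even degree, and let $u$ be the last one that does.
Then $|u|\ge 2$, and the new elements $y_1,\dots,y_m$ that follow $u$ have odd degrees at least $3$.

Let $B$ be the subalgebra generated by $V$ and the new elements preceding $u$.
Put $E_0=B[u]$ and $E_i=E_0[y_1,\dots,y_i]$, so that $E_m=k[W]$.
The boundary of a generator involves only generators of smaller degree.
Therefore $B$ and all the $E_i$ are dg subalgebras, $\partial u\in B$, and $\partial y_i\in E_{i-1}$.
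In particular, the derivation $d/du$ of $E_0=B[u]$ commutes with the differential.

\emph{Step 1: the maps $H(E_{i-1})\to H(E_i)$ are surjective.}
We show by descending induction that $H(E_i)$ is concentrated in even degrees; this is clear for $i=m$.
Put $d=|y_i|-1$, a positive even number.
There is an exact sequence
$$H_{n-d}(E_{i-1})\xrightarrow{\ \partial y_i\ }H_n(E_{i-1})\longrightarrow H_n(E_i)\longrightarrow H_{n-d-1}(E_{i-1}).$$
If $H(E_i)$ is even, the first map is onto for odd $n$.
Induction on $n$ then shows that $H(E_{i-1})$ is even.
For even $n$ the last term now vanishes, which gives the surjectivity.

\emph{Step 2: a power of $u$ occurs in some $\partial y_i$.}
Let $\pi\colon k[W]\to k[u]$ be the algebra map that fixes $u$ and kills all the other basis elements.
It vanishes on the boundaries of the generators of $E_0$.
We claim that $\pi(\partial y_i)\neq 0$ for some $i$.

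Consider the quotient dg algebras $E=k[W]/(W_0)$ and $F=k\otimes_B k[W]=k[u,y_1,\dots,y_m]$.
The homology of $E$ is $\Tor^{k[W_0]}(S,k)$, which is finite-dimensional.
Give an element $x$ the cohomological degree $2\wt(x)-|x|$.
This has the same parity as $|x|$, and the differential raises it by one.
By \ref{models}, the generators of $E$ lie in cohomological degrees at least $3$, with finitely many in each degree.
So $E\to F$ is a surjection of simply connected minimal Sullivan algebras of finite type.
The element $u$ is a cycle in $F$, and by Theorem~\ref{thm:mapping} some power of it is a boundary.
If all $\pi(\partial y_i)$ were zero, $\pi$ would induce a map of dg algebras $F\to(k[u],0)$ sending that boundary to a nonzero element.
This proves the claim.

\emph{Step 3: the contradiction.}
Let $i$ be minimal with $\pi(\partial y_i)\neq 0$.
Then $\pi(\partial y_i)=\lambda u^q$ with $\lambda\in k^\times$ and $q\ge 1$, and $\pi$ kills all boundaries of $E_{i-1}$.
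By Step~1, the cycle $\partial y_i$ is homologous in $E_{i-1}$ to a cycle $z\in E_0$, and so $\pi(z)=\lambda u^q$.
Now $(d/du)^{q-1}z$ is a cycle of degree $|u|>0$, and its image under $\pi$ is $\lambda\,q!\,u$.
Such an element does not lie in $(W)^2$, contrary to \eqref{eq:cycles}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Reduction to tameness}
Extend $\varphi$ to a surjection $R'=R\otimes_k k[U]\to S$, where $U$ is a finite-dimensional space placed in degree zero and positive weights.
If $\varphi$ is surjective, take $U=0$.
Then $\cmd R'=\cmd R$, and the Jacobi--Zariski sequence gives $D_n(S|R;-)\cong D_n(S|R';-)$ for $n\ge 2$.
By \ref{cotangent}, the acyclic closure $R'[X]$ of $R'\to S$ has finitely many variables.
All the assertions will follow from \ref{cotangent} and Theorem~\ref{thm:tate} once we show that $R'[X]$ is tame.

\subsubsection{The linear part of the differential}\label{linear}
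Let $k[Y]\to R$ and $k[W]\to S$ be minimal models.
Put $Y'=Y\oplus U$, so that $k[Y']$ is a minimal model of $R'$.
Cycles lift along surjective quasi-isomorphisms.
Lifting the boundaries of the variables one at a time, we obtain a dg algebra $M=k[Y'][X]$ with $R'\otimes_{k[Y']}M=R'[X]$, and $M\to S$ is a quasi-isomorphism.
Lift it to a quasi-isomorphism $\psi\colon M\to k[W]$.

The complex of indecomposables of $M$ is $Y'\oplus kX$.
By the minimality of $k[Y']$ and by \ref{cotangent}, the only possibly nonzero component of its differential is a map
$$\delta\colon kX\longrightarrow Y' .$$
Being a quasi-isomorphism of semifree augmented dg algebras, $\psi$ induces a quasi-isomorphism on indecomposables.
Let $\psi_1\colon Y'\to W$ be the linear part of $\psi|_{k[Y']}$ and let $V=\psi_1(Y')$.
The long exact sequence of the subcomplex $Y'\subset Y'\oplus kX$ gives a degree-preserving isomorphism
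\begin{equation}\label{eq:kernel}
W/V\cong\ker\delta .
\end{equation}
As $X$ is finite and has no elements of degree zero, $V$ has finite codimension and contains $W_0$.
In particular $V=W_0+\psi_1(Y)$.

We check that $\partial V\subset k[V]$.
This is the only place where the Koszul hypothesis is used.
Let $y\in Y$ be homogeneous.

Suppose that $R$ is Koszul.
Then $\psi(y)$ has degree $|y|$ and weight $|y|+1$, so by \ref{models} it contains no monomials of length greater than one.
Thus $\psi=\psi_1$ on $Y$, and $\partial\psi_1(y)=\psi(\partial y)$ lies in $k[V]$.

Suppose that $S$ is Koszul.
Then the differential of $k[W]$ raises the length of monomials by exactly one.
So $\partial\psi_1(y)$ is the component of length two of $\partial\psi(y)=\psi(\partial y)$.
This component is obtained by applying $\psi_1$ to both factors in the quadratic part of $\partial y$, and hence lies in $k[V]$.

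Proposition~\ref{prop:odd} and \eqref{eq:kernel} now show that \emph{$\delta$ is injective on the span of the even variables $X_\ev$}.

\subsubsection{Tameness}
The following argument is modelled on the holonomy action of a fibration; compare the treatment of Gottlieb groups in \cite[\S\S 28--29]{FHT}.

Let $\mathfrak a\subset M$ be the ideal generated by $Y'$.
Then $G=M/\mathfrak a=k[X]$ is the dg algebra $k\otimes_{R'}R'[X]$; denote its differential by $\partial_0$.
For $f\in k[X]$ write
$$\partial f\equiv\partial_0f+\sum_v v\cdot\theta_v(f)\pmod{\mathfrak a^2},$$
where $v$ runs through a homogeneous basis of $Y'$ and $\theta_v(f)\in k[X]$.
Let $v$ have odd degree.
The Leibniz rule shows that $\theta_v$ is a derivation of $G$ of even degree.
Since $\partial Y'\subset\mathfrak a^2$, the coefficient of $v$ in the equation $\partial^2f=0$ reads $\theta_v\partial_0f=\partial_0\theta_vf$.

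Let $\rho\colon G\to P=k[X_\ev]$ be the quotient by the ideal $(X_\odd)$ generated by the odd variables.
This ideal contains every element of odd degree.
It is therefore preserved by $\theta_v$, and $\theta_v$ induces a derivation $\overline\theta_v$ of the polynomial ring $P$.
Put
$$\mathfrak b=\rho(\partial_0G_\odd).$$
This is the ideal of $P$ generated by the elements $\rho(\partial_0y)$ with $y\in X_\odd$.
These have positive weight, so $\mathfrak b$ is contained in the ideal of the origin.
Because $\theta_v$ commutes with $\partial_0$ and preserves $G_\odd$, the ideal $\mathfrak b$ is stable under every $\overline\theta_v$.

For $z\in X_\ev$ we have $\delta(z)=\sum_{|v|\text{ odd}}\overline\theta_v(z)(0)\,v$.
The injectivity proved in \ref{linear} thus says that the values at the origin of the vector fields $\overline\theta_v$ span the tangent space.
Suppose that $\mathfrak b\neq 0$, and choose a nonzero $f\in\mathfrak b$ whose order of vanishing $n\ge 1$ at the origin is minimal.
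In characteristic zero some constant vector field does not annihilate the initial form of $f$.
Hence some $\overline\theta_v(f)\in\mathfrak b$ has order $n-1$, a contradiction.

So $\mathfrak b=0$, which means that $\partial_0y\in(X_\odd)$ for every odd variable $y$.
The ideal $(X_\odd)$ is nilpotent because $X$ is finite.
Therefore $R'[X]$ is tame.
\qed

\end{document}
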